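\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ph}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Equilibrium states]{A short proof of uniqueness of equilibrium states
for certain partially hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fisher and Oliveira on uniqueness of
equilibrium states for the partially hyperbolic attractors of Castro and
Nascimento. After the potential is moved to the base, the pressure inequality
in their theorem yields a Lasota--Yorke estimate for the transfer operator.
Existence and uniqueness then follow from a maximum principle and the concavity
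of the logarithm. The proof needs no specification, hyperbolic times, or
conformal measures.
\end{abstract}

\maketitle

\section{Introduction}

Equilibrium states entered dynamics through the work of Sinai, Ruelle, and Bowen
\cite{Sinai, Ruelle, Bowen}. Given a continuous map $T$ of a compact metric space
and a continuous potential $\ph$, the \emph{free energy} of an invariant Borel
probability measure $\mu$ is $h_\mu(T)+\int\ph\,d\mu$. The supremum of the free
energies is the \emph{topological pressure} $P(\ph;T)$, and a measure attaining
it is an \emph{equilibrium state}.

Beyond uniform hyperbolicity, uniqueness of the equilibrium state usually requires
a restriction on the potential. For non-uniformly expanding maps it was
obtained under such restrictions in \cite{OV, VV, RV}, by means of hyperbolic
times and conformal measures. Castro and Nascimento \cite{CN} studied the measure
of maximal entropy for attractors that fiber over these maps. Fisher and Oliveira
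\cite{FO1} then proved uniqueness on these attractors for H\"older potentials
satisfying an explicit pressure inequality. Their proof, and that of its
extension in \cite{FO2}, verifies the hypotheses of the non-uniform specification
theorem of Climenhaga and Thompson \cite{CT}. The purpose of this note is to give
a direct proof which quotes only classical facts.

We begin with the base map. Let $g:N\to N$ be a topologically exact local
diffeomorphism of a compact connected Riemannian manifold of dimension $m$.
Suppose that each $x\in N$ has a neighborhood $U_x$ and a constant $L(x)>0$ with
$$
d(y,y')\leq L(x)\,d(gy,gy')\quad\text{for all } y,y'\in U_x.
$$
We require an open region $\Omega\subset N$ and constants $0<\lambda_u<1<L$ with
the following properties.
\begin{itemize}
\item[(H1)] $L(x)\leq L$ on $\Omega$, and $L(x)<\lambda_u$ off $\Omega$.
\item[(H2)] $N$ is covered by sets $D_1,\dots,D_{k_0}$ on each of which $g$ is
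injective, and $\Omega\subset D_1\cup\dots\cup D_q$ for some $q<\deg(g)$.
\end{itemize}

Next we describe the attractor. Let $f:M\to M$ be a diffeomorphism of a compact
manifold onto its image, and let $\pi:M\to N$ be a continuous surjection with
$\pi\circ f=g\circ\pi$. Put $\Lambda=\bigcap_{n\geq0}f^n(M)$,
$M_x=\pi^{-1}(x)$, and $\Lambda_x=\Lambda\cap M_x$.
\begin{itemize}
\item[(H3)] For some $\lambda_s\in(0,1)$ we have
$d(fz,fz')\leq\lambda_s d(z,z')$ whenever $\pi z=\pi z'$.
\item[(H4)] For some $C\geq1$ and all $x,x'\in N$, every point of $\Lambda_x$ lies
within distance $C\,d(x,x')$ of a point of $\Lambda_{x'}$.
\end{itemize}
Our (H4) is weaker than the one in \cite{FO1}. That hypothesis asks for invariant
holonomies $h_{x,x'}:\Lambda_x\to\Lambda_{x'}$ such that $d(z,z')$ is uniformly
comparable to $d(x,x')+d(h_{x,x'}(z),z')$ for $z\in\Lambda_x$ and
$z'\in\Lambda_{x'}$. Taking $z'=h_{x,x'}(z)$ gives the condition above.

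It remains to fix the constants. Let
$0<\alpha<\log\lambda_u/(\log\lambda_u-\log L)$, so that
$$
\theta:=L^\alpha\lambda_u^{1-\alpha}<1.
$$
Let $I(\alpha,n)$ be the set of words in $\{1,\dots,k_0\}^n$ in which more than
$\alpha n$ letters are at most $q$. As in \cite{FO1} and \cite[Lemma 3.1]{VV},
$\epsilon(\alpha)$ denotes a number such that
\begin{equation}\label{eq.epsilon}
\limsup_{n\to\infty}\frac1n\log\#I(\alpha,n)\leq\log q+\epsilon(\alpha).
\end{equation}
For a continuous $\ph:M\to\RR$ set
\begin{align*}
a(\ph)&=\alpha\sup_{\Lambda\cap\pi^{-1}\Omega}\ph+(1-\alpha)\sup_\Lambda\ph,\\
\Psi(\ph)&=a(\ph)+\log q+\epsilon(\alpha)+m\log L.
\end{align*}

\begin{theorem}\label{t.unique}
Assume {\rm(H1)--(H4)}. If $\ph:M\to\RR$ is H\"older continuous and
$\Psi(\ph)<P(\ph;f|_\Lambda)$, then $f|_\Lambda$ has exactly one equilibrium state
for $\ph$.
\end{theorem}

In \cite{FO1} the first supremum in $a(\ph)$ is taken over the preimage of a
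$\rho$-neighborhood of $\Omega$. This can only increase $\Psi(\ph)$, so
Theorem~\ref{t.unique} contains their main result, \cite[Theorem 1.1]{FO1}. Their
second theorem is a special case.

\begin{theorem}\label{t.variation}
Assume {\rm(H1)--(H4)}. If $\ph:M\to\RR$ is H\"older continuous and
$$
\sup\ph-\inf\ph<\log\deg(g)-\log q-\epsilon(\alpha)-m\log L,
$$
then $f|_\Lambda$ has exactly one equilibrium state for $\ph$.
\end{theorem}

The third theorem of \cite{FO1} applies Theorem~\ref{t.unique} to the geometric
potential under further hypotheses. We do not revisit that application.

Our proof rests on one count, that of the $n$th preimages of a point that spend
more than $\alpha n$ iterates in $\Omega$. This count shows that ergodic measures
with $\mu(\Omega)>\alpha$ have free energy at most $\Psi(\ph)$. It also shows
that, under the weights of the transfer operator, the inverse branches of $g^n$
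contract on average. The second fact replaces all estimates on distortion and on
gluing of orbits.

The tools have well-known sources. The passage to the base is a version of Sinai's
lemma \cite{Sinai, Bowen}; see \cite{ARS, Kl} for related reductions with
contracting fibers. The description of equilibrium states as stationary measures
goes back to Ledrappier \cite{Led}, and the equicontinuity argument follows
Walters \cite{W75}. The count of itineraries comes from \cite{OV,VV}, and a form
of Katok's formula is used in \cite{FO2} for the same purpose as here. The
comparison of a weighted contraction rate with the spectral radius appears in the
work of Lau and Ye \cite{LaY} and Jiang and Ye \cite{JY} on nonexpansive iterated
function systems. The closest argument we know is that of Bomfim and Carneiro
\cite{BC}. They derive a spectral gap from a pressure gap for expansive maps and
smooth potentials, using an estimate of the essential spectral radius from
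\cite{CL}. For non-uniformly expanding maps and H\"older potentials, spectral gaps
are proved by cone methods in \cite{CV, AfRS} under additional smallness
conditions on the potential.

Section~\ref{s.background} collects the facts on entropy, inverse branches, and
transfer operators that we use. In Section~\ref{s.operator} we pass to the base
and construct a distinguished measure there. Section~\ref{s.proofs} gives the
entropy estimates and shows that this measure is the only equilibrium state.

\section{Background}\label{s.background}

All measures are Borel probability measures, and $\BBB$ is the Borel
$\sigma$-algebra. We write $\|w\|$ for the supremum norm, $|w|_t$ for the
$t$-H\"older seminorm, and $S_nw$ for the $n$th Birkhoff sum.

\subsection{Entropy}
Let $T$ be a continuous surjection of a compact metric space and let $\mu$ be
$T$-invariant. We use four classical facts.
\begin{itemize}
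\item[(E1)] (Kolmogorov--Sinai; see \cite[Chapter 9]{VO}.) For a finite Borel
partition $\xi$ we have $h_\mu(T)\geq H_\mu(\xi\mid T^{-1}\BBB)$. Equality holds if,
for almost every $y$, the element of $\bigvee_{j=0}^{n-1}T^{-j}\xi$ containing $y$
has diameter tending to $0$.
\item[(E2)] (Jacobs; see \cite[Chapter 9]{VO}.) The entropy of $\mu$ is the average
of the entropies of its ergodic components. Hence the pressure is a supremum over
ergodic measures, and almost every ergodic component of an equilibrium state is an
equilibrium state.
\item[(E3)] (Rokhlin \cite{Ro}.) The natural extension of $T$ is the shift on the
space of backward orbits $(x_n)_{n\geq0}$, $Tx_{n+1}=x_n$. Projection to $x_0$
induces an entropy-preserving bijection between its invariant measures and those
of $T$.
\item[(E4)] (Katok \cite[Theorem 1.1]{Ka}; see also \cite{BK}.) Let $\mu$ be
ergodic. Let $R(n,\gamma)$ be the least number of Bowen balls
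$\{y: d(T^jx,T^jy)<\gamma \text{ for } 0\leq j<n\}$ whose union has measure at
least $1/2$. Then
$$
h_\mu(T)=\lim_{\gamma\to0}\limsup_{n\to\infty}\frac1n\log R(n,\gamma).
$$
\end{itemize}

\subsection{Inverse branches}
Put $\ell=L$ on $\Omega$ and $\ell=\lambda_u$ off $\Omega$, and let
$\ell_n=\prod_{j=0}^{n-1}\ell\circ g^j$.

\begin{lemma}\label{l.branches}
There is $\delta>0$ such that the following hold for every $n\geq1$.
\begin{enumerate}[\rm(a)]
\item If $d(g^jy,g^jy')\leq\delta$ for $0\leq j<n$, then
$d(y,y')\leq\ell_n(y)\,d(g^ny,g^ny')$.
\item For all $x,x'\in N$ there is a bijection $y\mapsto y'$ from $g^{-n}(x)$ to
$g^{-n}(x')$ with $d(g^jy,g^jy')\leq L^nd(x,x')$ for $0\leq j\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness of $N$ and $N\setminus\Omega$, there is $\delta>0$ such that the
closed $\delta$-ball about any point $y$ lies in some $U_x$, where $x\notin\Omega$
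if $y\notin\Omega$. This gives (a) for $n=1$, and the general case follows by
iteration. For (b), lift a shortest path from $x$ to $x'$ through the covering
$g^n$, and pair the endpoints of each lift. Each lifting through $g$ multiplies
length by at most $L$.
\end{proof}

We fix a finite Borel partition $\xi$ of $N$ into sets of diameter at most
$\delta$. By (a), $g$ is injective on each of them. We also record a consequence of
exactness:
\begin{equation}\label{eq.exact}
\text{if $Z\subset N$ is closed and nonempty and $g^{-1}Z\subset Z$, then $Z=N$.}
\end{equation}
Indeed, every nonempty open set $U$ has $g^nU=N$ for some $n$, so it meets
$g^{-n}Z\subset Z$.

\subsection{Transfer operators}
For a continuous $\psi:N\to\RR$, define an operator on $C(N)$ and its spectral
radius by
$$
\LLL w(x)=\sum_{gy=x}e^{\psi(y)}w(y),\qquad
r=\lim_{n\to\infty}\|\LLL^n1\|^{1/n}\in(0,\infty).
$$
For $0<s<1/r$ the series $v_s=\sum_{n\geq0}s^n\LLL^n1$ converges uniformly, and
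\begin{equation}\label{eq.resolvent}
v_s\geq1,\qquad s\LLL v_s=v_s-1.
\end{equation}

Every continuous $v>0$ defines an averaging operator
$$
Q_vw(x)=\frac{\LLL(vw)(x)}{\LLL v(x)}=\sum_{gy=x}J(y)w(y),\qquad
J=\frac{e^\psi v}{(\LLL v)\circ g}.
$$
The weights $J(y)$ are positive and sum to $1$ over each set $g^{-1}(x)$. A measure
$\mu$ is \emph{stationary} for $Q_v$ if $\int Q_vw\,d\mu=\int w\,d\mu$ for all
$w\in C(N)$. Stationary measures exist by the Markov--Kakutani theorem, and they are
$g$-invariant because $Q_v(w\circ g)=w$.

For a $g$-invariant measure $\mu$ put $F(\mu)=H_\mu(\xi\mid g^{-1}\BBB)$. By (E1),
$F(\mu)\leq h_\mu(g)$. The next lemma is standard; we include its proof.

\begin{lemma}\label{l.jensen}
For every $g$-invariant measure $\mu$ and every continuous $v>0$,
$$
F(\mu)+\int\psi\,d\mu\leq\int\log\frac{\LLL v}{v}\,d\mu,
$$
with equality if and only if $\mu$ is stationary for $Q_v$. In particular,
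$F(\mu)+\int\psi\,d\mu\leq\log r$.
\end{lemma}

\begin{proof}
For $A\in\xi$, let $p_A$ be the density of $E\mapsto\mu(A\cap g^{-1}E)$ with respect
to $\mu$, chosen to vanish off $g(A)$. Define $p=p_A\circ g$ on $A$. The conditional
probability of $A$ given $g^{-1}\BBB$ is $p_A\circ g$, so
$F(\mu)=-\int\log p\,d\mu$. Moreover, $\sum_{gy=x}p(y)=1$ for almost every $x$, and
\begin{equation}\label{eq.disintegration}
\int w\,d\mu=\int\sum_{gy=x}p(y)w(y)\,d\mu(x)
\end{equation}
for integrable $w$. By invariance of $\mu$,
$$
F(\mu)+\int\psi\,d\mu-\int\log\frac{\LLL v}{v}\,d\mu
=\int\log\frac Jp\,d\mu
=\int\sum_{gy=x}p(y)\log\frac{J(y)}{p(y)}\,d\mu(x).
$$
By strict concavity of the logarithm, the inner sum is at most $0$, and it vanishes
exactly when $p=J$ on $g^{-1}(x)$. By \eqref{eq.disintegration} and uniqueness of
the densities $p_A$, this happens for almost every $x$ exactly when $\mu$ is
stationary. For the last assertion take $v=v_s$, note that $\LLL v_s/v_s\leq1/s$,
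and let $s\uparrow1/r$.
\end{proof}

\section{Reduction to the base, bad preimages, and the stationary measure}
\label{s.operator}

Throughout this section $\ph$ is a H\"older continuous potential on $M$.

\subsection{Reduction to the base}
The map $f|_\Lambda$ is a homeomorphism of $\Lambda$. For a backward orbit $(x_n)$
of $g$, the sets $f^n(M_{x_n})$ are nonempty, compact, and nested, and by (H3) they
shrink to a single point. Hence $z\mapsto(\pi f^{-n}z)_{n\geq0}$ is a continuous
bijection from $\Lambda$ to the space of backward orbits, and it conjugates
$f|_\Lambda$ to the natural extension of $g$. In particular every $\Lambda_x$ is
nonempty. By (E3), $\pi_*$ is an entropy-preserving bijection between the invariant
measures of $f|_\Lambda$ and those of $g$.

\begin{lemma}\label{l.reduction}
There are $t\in(0,1)$, a $t$-H\"older function $\psi:N\to\RR$, and a continuous
function $u:\Lambda\to\RR$ such that $\psi\circ\pi=\ph+u\circ f-u$ on $\Lambda$.
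\end{lemma}

\begin{proof}
Let $\beta\in(0,1]$ be a H\"older exponent of $\ph$, and define
$$
\ph_n(x)=\max_{\Lambda_x}\ph\circ f^n,\qquad
e_n=\ph\circ f^n-\ph_n\circ\pi,\qquad
w_n=\ph_{n+1}-\ph_n\circ g.
$$
By (H4), $|\ph_n|_\beta\leq C^\beta|\ph\circ f^n|_\beta$. Since $f$ and $g$ are
Lipschitz, $|w_n|_\beta=O(\Gamma^n)$ for some $\Gamma>1$. By (H3),
$\|e_n\|=O(\kappa^n)$ on $\Lambda$, where $\kappa=\lambda_s^\beta<1$. Since
$w_n\circ\pi=e_n\circ f-e_{n+1}$, we also have $\|w_n\|=O(\kappa^n)$. Thus
$$
u=\sum_{n\geq0}e_n\quad\text{and}\quad\psi=\ph_0+\sum_{n\geq0}w_n
$$
are continuous, and $\psi\circ\pi=\ph_0\circ\pi+u\circ f-(u-e_0)=\ph+u\circ f-u$.
Choose $\sigma\in(0,1)$ with $\kappa^{1-\sigma}\Gamma^\sigma<1$ and put
$t=\sigma\beta$. The seminorms $|w_n|_t\leq(2\|w_n\|)^{1-\sigma}|w_n|_\beta^\sigma$
are summable, so $\psi$ is $t$-H\"older.
\end{proof}

It follows that $\pi_*$ preserves free energy. So
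$P(\ph;f|_\Lambda)=P(\psi;g)$, and the equilibrium states of the two systems
correspond bijectively. From now on $\LLL$ is the transfer operator of this $\psi$.
Adding a constant to $\ph$ and $\psi$ adds that constant to the pressure, to
$\Psi(\ph)$, and to $\log r$. We may therefore assume that
$$
r=1.
$$

\subsection{Bad preimages}
Call $y\in N$ \emph{$n$-bad} if $g^jy\in\Omega$ for more than $\alpha n$ of the
indices $0\leq j<n$. Let $b_n$ be the largest number of $n$-bad points in a set
$g^{-n}(x)$.

\begin{lemma}\label{l.bad}
If $y$ is not $n$-bad, then $\ell_n(y)\leq\theta^n$. If $y$ is $n$-bad, then
$S_n\psi(y)\leq n\,a(\ph)+2\|u\|$. Moreover,
\begin{equation}\label{eq.count}
\limsup_{n\to\infty}\frac1n\log\big(L^{mn}b_n\,e^{n\,a(\ph)}\big)\leq\Psi(\ph).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is immediate from the definition of $\theta$. For the second, take
$z\in\Lambda_y$. Then $S_n\ph(z)\leq n\,a(\ph)$, and
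$S_n\psi(y)=S_n\ph(z)+u(f^nz)-u(z)$.

For the third, label each point of $N$ by the least $i$ such that it lies in $D_i$.
The labels of $y,gy,\dots,g^{n-1}y$ form a word, which belongs to $I(\alpha,n)$ if
$y$ is $n$-bad. This word and the point $g^ny$ determine $y$, because $g$ is
injective on each $D_i$. So $b_n\leq\#I(\alpha,n)$, and \eqref{eq.epsilon} applies.
\end{proof}

\subsection{A Lasota--Yorke inequality}

\begin{proposition}\label{p.LY}
The operator $\LLL$ preserves the space of $t$-H\"older functions. If
$\Psi(\ph)<0$, then there are $k\geq1$ and $B>0$ such that every $t$-H\"older $w$
satisfies
\begin{equation}\label{eq.LY}
|\LLL^kw|_t\leq\tfrac12|w|_t+B\|w\|.
\end{equation}
\end{proposition}

\begin{proof}
Fix $n$ and suppose $d(x,x')\leq\delta L^{-n}$. Pair the $n$th preimages of $x$ and
$x'$ by Lemma~\ref{l.branches}(b). Part (a) then gives
$d(y,y')\leq\ell_n(y)\,d(x,x')$. Since $e^{S_n\psi}$ is $t$-H\"older,
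\begin{align*}
|\LLL^nw(x)-\LLL^nw(x')|
&\leq\sum_{g^ny=x}\Big(e^{S_n\psi(y)}|w(y)-w(y')|
+\|w\|\,\big|e^{S_n\psi(y)}-e^{S_n\psi(y')}\big|\Big)\\
&\leq\big(A_n|w|_t+B_n\|w\|\big)\,d(x,x')^t,
\end{align*}
where $B_n<\infty$ is independent of $w$, $x$, and $x'$, and
$$
A_n=\sup_{x\in N}\sum_{g^ny=x}e^{S_n\psi(y)}\ell_n(y)^t.
$$
The same bound holds for $d(x,x')>\delta L^{-n}$ once we enlarge $B_n$ to at least
$2\|\LLL^n1\|(\delta L^{-n})^{-t}$. Thus $|\LLL^nw|_t\leq A_n|w|_t+B_n\|w\|$, and it
suffices to show that $A_n\to0$.

Split the sum defining $A_n$ according to whether $y$ is $n$-bad. By
Lemma~\ref{l.bad} and the inequality $t\leq m$,
$$
A_n\leq\theta^{tn}\|\LLL^n1\|+L^{mn}b_n\,e^{n\,a(\ph)+2\|u\|}.
$$
The first term tends to $0$ because $r=1$ and $\theta<1$. The second tends to $0$
by \eqref{eq.count}, because $\Psi(\ph)<0$.
\end{proof}

\subsection{The stationary measure}

\begin{proposition}\label{p.stationary}
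If $\Psi(\ph)<0$, then there is a $t$-H\"older function $v>0$ with $\LLL v=v$, and
$Q_v$ has exactly one stationary measure.
\end{proposition}

\begin{proof}
We obtain $v$ from the resolvent, as in the usual proofs of Perron--Frobenius
theorems. For $0<s<1$ let $c_s=\|v_s\|$. By \eqref{eq.resolvent},
$\LLL v_s\leq s^{-1}(1-1/c_s)v_s$. Iterating, and using $v_s\geq1$, we get
$1=r\leq s^{-1}(1-1/c_s)$. That is, $c_s\geq1/(1-s)$.

The partial sums $V_j=\sum_{0\leq n<jk}s^n\LLL^n1$ satisfy $0\leq V_j\leq v_s$ and
$V_{j+1}=V_1+s^k\LLL^kV_j$. With $B'=B+\sum_{0\leq n<k}|\LLL^n1|_t$, inequality
\eqref{eq.LY} gives
$$
|V_{j+1}|_t\leq\tfrac12|V_j|_t+B'c_s.
$$
Since $V_0=0$, it follows that $|v_s/c_s|_t\leq2B'$ for all $s$. By the
Arzel\`a--Ascoli theorem, $v_s/c_s$ converges uniformly along some sequence
$s\uparrow1$ to a $t$-H\"older function $v\geq0$ with $\|v\|=1$. Dividing
\eqref{eq.resolvent} by $c_s\to\infty$ gives $\LLL v=v$. If $v$ vanishes at $x$,
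then it vanishes on $g^{-1}(x)$. So $v>0$ by \eqref{eq.exact}.

Now let $w$ be $t$-H\"older. We have $Q_v^nw=\LLL^n(vw)/v$ and
$\|\LLL^n(vw)\|\leq\|w\|$. By \eqref{eq.LY},
$$
|\LLL^{n+k}(vw)|_t\leq\tfrac12|\LLL^n(vw)|_t+B\|w\|,
$$
so the functions $Q_v^nw$ are uniformly bounded and equicontinuous. A subsequence of
the averages $\frac1n\sum_{j=0}^{n-1}Q_v^jw$ therefore converges uniformly to some
$\bar w$, and $Q_v\bar w=\bar w$. If $\bar w$ attains its maximum at $x$, then it
does so at every point of $g^{-1}(x)$, since the weights of $Q_v$ are positive. By
\eqref{eq.exact}, $\bar w$ is constant. Every stationary measure $\mu$ satisfies
$\int w\,d\mu=\bar w$. As $t$-H\"older functions are dense in $C(N)$, the stationary
measure is unique.
\end{proof}

\section{Proof of Theorem \ref{t.unique} and Theorem \ref{t.variation}}
\label{s.proofs}

We keep the notation of Section~\ref{s.operator} and the normalization $r=1$.
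Lemma~\ref{l.jensen} concerns $F(\mu)$ rather than $h_\mu(g)$. The next proposition
shows that the two agree for all ergodic measures with free energy above
$\Psi(\ph)$.

\begin{proposition}\label{p.entropy}
Let $\mu$ be an ergodic invariant measure for $g$.
\begin{enumerate}[\rm(a)]
\item If $\mu(\Omega)\leq\alpha$, then $h_\mu(g)=F(\mu)$.
\item If $\mu(\Omega)>\alpha$, then $h_\mu(g)+\int\psi\,d\mu\leq\Psi(\ph)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Here $\int\log\ell\,d\mu\leq\log\theta<0$, so $\ell_n(y)\to0$ almost everywhere
by Birkhoff's theorem. By Lemma~\ref{l.branches}(a), the element of
$\bigvee_{j=0}^{n-1}g^{-j}\xi$ containing $y$ has diameter at most
$2\ell_n(y)\diam N$. Now apply (E1).

(b) Almost every point is $n$-bad for all large $n$, so
$\int\psi\,d\mu\leq a(\ph)$ by Lemma~\ref{l.bad} and Birkhoff's theorem.

To bound the entropy, choose a compact $K\subset\Omega$ with $\mu(K)>\alpha$. Let
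$\gamma>0$ be so small that the $\gamma$-neighborhood of $K$ lies in $\Omega$. Since
$\dim N=m$, there is a set $E_n\subset N$ with $\#E_n\leq C_\gamma L^{mn}$ such that
the open balls of radius $\gamma L^{-n}$ about its points cover $N$. Here $C_\gamma$
does not depend on $n$.

Let $Y_n$ be the set of $y$ such that $g^jy\in K$ for more than $\alpha n$ of the
indices $0\leq j<n$. For large $n$ we have $\mu(Y_n)\geq1/2$. Given $y\in Y_n$, pick
$x'\in E_n$ with $d(g^ny,x')<\gamma L^{-n}$. Lemma~\ref{l.branches}(b) provides
$y'\in g^{-n}(x')$ with $d(g^jy,g^jy')<\gamma$ for $0\leq j<n$, and this $y'$ is
$n$-bad. So the Bowen balls about the $n$-bad points of $g^{-n}(E_n)$ cover $Y_n$.
Hence $R(n,\gamma)\leq C_\gamma L^{mn}b_n$ for large $n$. By (E4) and
\eqref{eq.count}, $h_\mu(g)+a(\ph)\leq\Psi(\ph)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.unique}]
By Section~\ref{s.operator}, it suffices to show that $(g,\psi)$ has exactly one
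equilibrium state. Write $P=P(\psi;g)$, so that $\Psi(\ph)<P$. If $\mu$ is ergodic
and its free energy exceeds $\Psi(\ph)$, then Proposition~\ref{p.entropy} and
Lemma~\ref{l.jensen} give
\begin{equation}\label{eq.free}
h_\mu(g)+\int\psi\,d\mu=F(\mu)+\int\psi\,d\mu\leq\log r=0.
\end{equation}
By (E2), $P$ is the supremum of the free energies of such measures. Hence
$\Psi(\ph)<P\leq0$, and Proposition~\ref{p.stationary} applies. Let $v$ be the
eigenfunction it provides, and let $\mu_0$ be the stationary measure of $Q_v$.

Since $\LLL v=v$, Lemma~\ref{l.jensen} says that $\mu_0$ is the only invariant
measure with $F(\mu)+\int\psi\,d\mu=0$. As $h_{\mu_0}(g)\geq F(\mu_0)$, we conclude
that $P=0$ and that $\mu_0$ is an equilibrium state. Conversely, an ergodic
equilibrium state has free energy $0>\Psi(\ph)$. It therefore gives equality in
\eqref{eq.free}, and so it equals $\mu_0$. By (E2), every equilibrium state equals
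$\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.variation}]
Apply Lemma~\ref{l.jensen} to the zero potential with $v=1$. A stationary measure
$\mu$ then has $h_\mu(g)\geq F(\mu)=\log\deg(g)$. Lifting $\mu$ to $\Lambda$, we
obtain
\begin{align*}
P(\ph;f|_\Lambda)&\geq\log\deg(g)+\inf\ph\\
&>\sup\ph+\log q+\epsilon(\alpha)+m\log L\geq\Psi(\ph),
\end{align*}
and Theorem~\ref{t.unique} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AfRS} S.~M. Afonso, V.~Ramos, and J.~Siqueira, \emph{Equilibrium states for
non-uniformly hyperbolic systems: statistical properties and analyticity},
arXiv:1908.00066.

\bibitem{ARS} J.~F. Alves, V.~Ramos, and J.~Siqueira, \emph{Equilibrium stability for
non-uniformly hyperbolic systems}, arXiv:1707.02458.

\bibitem{BC} T.~Bomfim and V.~Carneiro, \emph{Density of spectral gap property for
positively expansive dynamics and smooth potentials, with applications to the phase
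transition problem}, arXiv:2505.23934.

\bibitem{Bowen} R.~Bowen, \emph{Equilibrium states and the ergodic theory of Anosov
diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BK} M.~Brin and A.~Katok, \emph{On local entropy}, in Geometric dynamics,
Lecture Notes in Math. 1007, Springer, 1983, 30--38.

\bibitem{CL} J.~Campbell and Y.~Latushkin, \emph{Sharp estimates in Ruelle theorems
for matrix transfer operators}, Comm. Math. Phys. \textbf{185} (1997).

\bibitem{CN} A.~Castro and T.~Nascimento, \emph{Statistical properties of the maximal
entropy measure for partially hyperbolic attractors}, Ergodic Theory Dynam. Systems
\textbf{37} (2017); arXiv:1610.01274.

\bibitem{CV} A.~Castro and P.~Varandas, \emph{Equilibrium states for non-uniformly
expanding maps: decay of correlations and strong stability}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire \textbf{30} (2013), 225--249.

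\bibitem{CT} V.~Climenhaga and D.~J. Thompson, \emph{Unique equilibrium states for
flows and homeomorphisms with non-uniform structure}, Adv. Math. \textbf{303} (2016).

\bibitem{FO1} T.~Fisher and K.~Oliveira, \emph{Equilibrium states for certain
partially hyperbolic attractors}, arXiv:1909.05230.

\bibitem{FO2} T.~Fisher and K.~Oliveira, \emph{Equilibrium states for natural
extensions of non-uniformly expanding local homeomorphisms}, arXiv:2005.00598.

\bibitem{JY} Y.~Jiang and Y.-L. Ye, \emph{Ruelle operator theorem for nonexpansive
systems}, arXiv:0903.0876.

\bibitem{Ka} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for
diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{Kl} B.~Kloeckner, \emph{Extensions with shrinking fibers}, arXiv:1812.08437.

\bibitem{LaY} K.-S. Lau and Y.-L. Ye, \emph{Ruelle operator with nonexpansive IFS},
Studia Math. \textbf{148} (2001).

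\bibitem{Led} F.~Ledrappier, \emph{Principe variationnel et syst\`emes dynamiques
symboliques}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{30} (1974),
185--202.

\bibitem{OV} K.~Oliveira and M.~Viana, \emph{Thermodynamical formalism for robust
classes of potentials and non-uniformly hyperbolic maps}, Ergodic Theory Dynam.
Systems \textbf{28} (2008).

\bibitem{RV} V.~Ramos and M.~Viana, \emph{Equilibrium states for hyperbolic
potentials}, Nonlinearity \textbf{30} (2017).

\bibitem{Ro} V.~A. Rokhlin, \emph{Exact endomorphisms of a Lebesgue space}, Izv. Akad.
Nauk SSSR Ser. Mat. \textbf{25} (1961), 499--530.

\bibitem{Ruelle} D.~Ruelle, \emph{Thermodynamic formalism}, Addison-Wesley, 1978.

\bibitem{Sinai} Ya.~G. Sinai, \emph{Gibbs measures in ergodic theory}, Russian Math.
Surveys \textbf{27} (1972), no.~4, 21--69.

\bibitem{VV} P.~Varandas and M.~Viana, \emph{Existence, uniqueness and stability of
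equilibrium states for non-uniformly expanding maps}, Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire \textbf{27} (2010); arXiv:0803.2654.

\bibitem{VO} M.~Viana and K.~Oliveira, \emph{Foundations of ergodic theory},
Cambridge University Press, 2016.

\bibitem{W75} P.~Walters, \emph{Ruelle's operator theorem and $g$-measures}, Trans.
Amer. Math. Soc. \textbf{214} (1975), 375--387.

\end{thebibliography}

\end{document}
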